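# The exact solution of Lorden's change detection problem with several alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal detection rules under Lorden's minimax criterion, at every false alarm level, when the post-change law belongs to a compact family. The optimal statistic is a system of interacting CUSUMs, and the alarm region is convex. Both are determined by one convex function, which can be computed by a convergent iteration. We treat independent observations and Brownian motion, including correlated sensors with separate change points. We deduce that the Brownian two-sided CUSUM and the $N$-CUSUM for independent sensors are never exactly optimal, although both are optimal up to $o(1)$.

## 1. Introduction

Lorden [10] asked for the rule that minimizes the worst-case detection delay, subject to a lower bound $\gamma$ on the mean time to a false alarm.

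**Previous results.** For one known post-change law, CUSUM is exactly optimal. This is due to Moustakides [13] and Ritov [15] in discrete time, and to Shiryaev [16], Beibel [2] and Moustakides [14] in continuous time.

For several alternatives, the exact results I know require a least favourable alternative, which reduces the problem to the previous case [7, 19]. Otherwise the best results are asymptotic or restricted to a class of rules.

- For Brownian drifts of opposite signs, the two-sided CUSUM is asymptotically optimal, up to a bounded term in the symmetric case [7]. The best rule within that class is found in [8].
- For independent sensors with separate change points, the minimum of $N$ CUSUMs is within $(2/\mu^2)\log k+o(1)$ of the optimum [9, 20]. Here $k$ sensors share the smallest drift $\mu$. Bounded gaps in other multisensor models are proved in [6].

Exact solutions are known for other criteria. Ernst and Peskir [4] solve a Bayesian multisensor problem. Tajer [17] characterizes the optimum under Pollak's criterion with one alternative.

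**New results.**

1. Theorem 1 solves Lorden's problem in discrete time for a compact family of alternatives.
2. Theorem 2 gives the Brownian solution. For the $N$-sensor problem of [9, 20], with any known constant nonsingular correlation matrix, the optimal rule is unique and is a first entrance time into a convex set.
3. Theorem 3 shows that the two-sided CUSUM and the $N$-CUSUM for independent sensors are inadmissible, however they are tuned.
4. Theorem 4 finds the optimal delay up to $o(1)$ for finitely many constant drifts. This closes the gaps in [7, 9]. It also shows that the lower bound claimed in [20] for correlated noise is false.

The solution is given by a dynamic program and is not in closed form. Its state is finite-dimensional when there are finitely many alternatives. As in the Neyman–Pearson lemma, ties on the stopping boundary may require randomization. We exclude ties under a monotonicity condition, which holds in the sensor problem but not in the two-sided problem.

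**Ideas used.** We represent randomized rules by survival processes, as in [1, 17]. We use accumulated Lagrange multipliers as a state variable, an idea from the theory of recursive contracts [12]. The multipliers play the role of Ritov's history-dependent least favourable change point [15].

## 2. Setting

Time is $\{0,1,\dots\}$ or $[0,\infty)$. In the first case $\int dt$ denotes a sum. The symbols $P$ and $E$ refer to the law with no change.

The alternatives form a compact metric space $K$. A shift $S_t:K\to K$ describes what remains of an alternative $t$ time units after the change. For an ordinary composite hypothesis, $S_t$ is the identity. We write $L_{s,t}(\theta)$ for the likelihood ratio at time $t$ of a change to $\theta$ at time $s$.

**Discrete model.** The observations $X_1,X_2,\dots$ are i.i.d. under $P$ in a standard Borel space. The function $\ell(\theta,x)>0$ is continuous in $\theta$ and is a probability density in $x$ with respect to the law of $X_1$. We take $S_n=S^n$ with $S$ continuous, and
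$$L_{s,t}(\theta)=\prod_{j=s+1}^t\ell(S_{j-s-1}\theta,X_j).$$

**Brownian model.** The process $X$ is a standard Brownian motion in $\mathbb R^d$ with its augmented filtration. The set $K$ consists of drift functions $\theta:[0,\infty)\to\mathbb R^d$ with uniformly bounded supremum and total variation. It is closed in $L^1_{\rm loc}$, hence compact, and invariant under $S_t\theta=\theta(t+\cdot)$. Here
$$L_{s,t}(\theta)=\exp\Big(\int_s^t\theta(u-s)\cdot dX_u-\tfrac12\int_0^{t-s}|\theta(u)|^2du\Big).$$
Integration by parts gives a version that is continuous in $(s,t,\theta)$. We sometimes assume:

**(H)** There is a unit vector $e$ with $\inf_{\theta,u}e\cdot\theta(u)>0$.

**The $N$-sensor problem.** Sensor $i$ acquires drift $\mu_i>0$ at its own change point. The noises have a known constant nonsingular correlation matrix $\Sigma$. Whiten the observations and put $\theta_i=\mu_i\Sigma^{-1/2}e_i$. The criterion of [9, 20] then corresponds to
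$$K=\Big\{u\mapsto\sum_i\theta_i1_{\{u\ge s_i\}}:\ s\in[0,\infty]^N,\ \min_is_i=0\Big\}.$$
Condition (H) holds because the $\theta_i$ are linearly independent.

**Rules.** A *rule* is an adapted, nonincreasing, right-continuous process $G$ with values in $[0,1]$. We set $G=1$ at negative times. Its alarm time is $T=\inf\{t:G_t\le\beta\}$, where $\beta$ is an independent uniform variable. An ordinary stopping time has $G_t=1_{\{T>t\}}$. Put
$$a_t=E\Big[\int_t^\infty G_s\,ds\,\Big|\,\mathcal F_t\Big],\qquad Y_t(\theta)=E\Big[\int_t^\infty L_{t,s}(\theta)G_s\,ds\,\Big|\,\mathcal F_t\Big].$$
Thus $a_0=ET$, and $Y_t(\theta)$ is the conditional mean of $(T-t)^+$ after a change to $\theta$ at time $t$.

A *budget* is a function $D\in C(K)$, with $D>1$ in discrete time and $D>0$ in continuous time. A rule is *feasible* if
$$Y_t(\theta)\le D(\theta)G_t\quad\text{a.s., for all }t,\theta.$$
For a stopping time, this says exactly that Lorden's delay against each $\theta$ is at most $D(\theta)$. A feasible rule is *optimal* if it attains
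$$\Gamma(D)=\sup\{ET:G\text{ feasible}\}.$$

**Lemma 1.**

(a) The feasible rules form a convex, weak\* compact subset of $L^\infty(dt\otimes P)$. The product of a feasible rule and any rule is feasible. Both $EG_t$ and $E[L_{0,t}(\theta)G_t]$ decay exponentially, uniformly over feasible $G$, over $\theta$, and over bounded sets of budgets.

(b) The set $\mathcal C=\{(a_0,Y_0):G\text{ feasible}\}\subset\mathbb R\times C(K)$ is compact and convex, and contains $0$. A feasible rule satisfies $(a_t,Y_t)\in G_t\mathcal C\subset\mathcal C$ for all $t$. In the Brownian model, $(a_t,Y_t)$ has a continuous version.

(c) We have $\Gamma(D\pm\varepsilon)\to\Gamma(D)$ as $\varepsilon\to0$, and $\lambda\mapsto\Gamma(\lambda D)$ is strictly increasing.

*Proof.* (a) Convexity and the product property follow from the definition. A weak\* limit of feasible rules is an a.e. limit of convex combinations of them. It therefore has a version that is a rule, and this rule is feasible by Fatou's lemma and right-continuity.

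Take an integer $n\ge2\max D$. Since $G$ decreases, feasibility gives
$$E[L_{t,t+n}(\theta)G_{t+n}\mid\mathcal F_t]\le G_t/2.$$
Iteration gives the second tail bound. For the first, fix $\theta$ and choose $J$ with $E[L_{0,n};L_{0,n}>J]\le1/4$. Then
$$G_t/2\le E[L_{t,t+n}(G_t-G_{t+n})\mid\mathcal F_t]\le J\,E[G_t-G_{t+n}\mid\mathcal F_t]+G_t/4.$$
Hence $EG_{t+n}\le(1-1/(4J))EG_t$.

(b) The tail bounds and the $L^1$-continuity of $L_{0,t}(\theta)$ in $\theta$ make the functions $Y_0$ equicontinuous. They also make $G\mapsto(a_0,Y_0)$ weak\* continuous. So $\mathcal C$ is compact. Given $\mathcal F_t$, on $\{G_t>0\}$, the process $G_{t+\cdot}/G_t$ is a feasible rule for the subsequent data. This proves the inclusion for fixed $t$.

In the Brownian model,
$$L_{q,t}(\theta)Y_t(S_{t-q}\theta)+\int_q^tL_{q,s}(\theta)G_s\,ds,\qquad t\ge q,\tag{1}$$
is a Brownian martingale, so it has a continuous version. Apply this for rational $q$ and a countable dense set of $\theta$. Equicontinuity, and the uniform convergence $S_u\to\mathrm{id}$ as $u\to0$, give a continuous $C(K)$-valued version of $Y$. The process $a_t+\int_0^tG_sds$ is also a martingale. The inclusion extends to all $t$ simultaneously by right-continuity.

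(c) Replace $G_t$ by $e^{-\kappa t}G_t$. This costs $O(\kappa)$ in $ET$. The conditional delay becomes the mean of $\varphi(T-t)$, where $\varphi(x)=(1-e^{-\kappa x})/\kappa$. In discrete time the denominator is $1-e^{-\kappa}$. The function $\varphi$ is concave and increasing, and $\varphi(D)<D$. By Jensen's inequality, a rule feasible for $D+\varepsilon$ becomes feasible for $D-\varepsilon$ once $\varepsilon$ is small. This proves continuity.

Next take a time $0<u\le\min D$ and put $G'_t=(1-\varepsilon)G_t+\varepsilon G_{t-u}$. Then
$$Y'_t\le DG_t+\varepsilon uG_{t-u}\le DG'_t/(1-\varepsilon),$$
while $ET'=ET+\varepsilon u$. ∎

For constant $D$, it follows that $\Gamma$ is an increasing homeomorphism of $(1,\infty)$ in discrete time, and of $(0,\infty)$ in continuous time. The limit at the lower endpoint follows from compactness, and $\Gamma(D)\ge\lfloor D\rfloor$. So **Lorden's minimax delay at level $\gamma$ is $\Gamma^{-1}(\gamma)$, and his optimal rules are exactly our optimal rules for that budget.**

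Let $\mathcal M$ be the finite nonnegative measures on $K$, with the weak topology and total mass $|r|$. If $K$ has $m$ points, then $\mathcal M=\mathbb R_+^m$. Define
$$U(r)=\max_{(a,Y)\in\mathcal C}\big(a-\langle r,Y\rangle\big).\tag{2}$$
A feasible rule attaining this maximum is called *$r$-optimal*. Lorden's problem is the case $r=0$.

The function $U$ is convex, continuous and nonincreasing, and
$$\big(\Gamma(D)-\langle r,D\rangle\big)^+\le U(r)\le U(0)=\Gamma(D).\tag{3}$$
In particular, the alarm region $\{U=0\}$ is closed and convex.

## 3. The solution in discrete time

Define $\Phi_xr\in\mathcal M$ by $\langle\Phi_xr,f\rangle=\int\ell(\theta,x)f(S\theta)\,r(d\theta)$. For finitely many fixed alternatives, $\Phi_x$ multiplies each coordinate by its likelihood ratio. For bounded continuous $F\ge0$ on $\mathcal M$, put
$$(\mathcal WF)(r)=\min_{\alpha\in\mathcal M}\Big\{1-|r+\alpha|+\langle\alpha,D\rangle+EF\big(\Phi_{X_1}(r+\alpha)\big)\Big\}.\tag{4}$$
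The objective is continuous. Comparison with $\alpha=0$ confines the minimizers to the compact set $|\alpha|\le\|F\|_\infty/(\min D-1)$. Hence a Borel minimizer exists.

**Theorem 1.**

(i) We have $U=(\mathcal WU)^+$. The iteration $U_0=0$, $U_{n+1}=(\mathcal WU_n)^+$ converges to $U$ uniformly, at a geometric rate.

(ii) Put $W=\mathcal WU$, and let $\pi(r)$ be any Borel minimizer in (4) for $F=U$. Define
$$R_0=r,\qquad R_{n+1}=\Phi_{X_{n+1}}\big(R_n+\pi(R_n)\big).\tag{5}$$
An $r$-optimal rule exists. A feasible rule is $r$-optimal if and only if, almost surely for every $n$,

- $G_n=G_{n-1}$ when $W(R_n)>0$;
- $G_n=0$ when $W(R_n)<0$;
- $\langle\pi(R_n),DG_n-Y_n\rangle=0$.

(iii) If $P(W(R_n)=0)=0$ for all $n$, then
$$T^*=\inf\{n:U(R_n)=0\}$$
is the unique $r$-optimal rule.

(iv) Suppose that $X_1=(\zeta,\zeta')$, where $\zeta$ is real with an atomless conditional law given $\zeta'$, and that every $\ell(\theta,\cdot)$ is strictly increasing in $\zeta$. Then (iii) applies whenever $W(r)\ne0$, and in particular for $r=0$.

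With one alternative, convexity lets us take $r+\pi(r)=\max(r,c)$ for a constant $c$. Then (5) is the CUSUM recursion. With several alternatives, the level to which one coordinate is raised depends on the other coordinates.

*Proof.* (i) Let $\mathcal C_1$ be the set of pairs $(a_0,Y_0)$ for rules that have $G_0=1$ and satisfy the delay constraints at all times $n\ge1$. It is convex. For $\rho\in\mathcal M$,
$$\sup_{\mathcal C_1}\big(a-\langle\rho,Y\rangle\big)=1-|\rho|+EU(\Phi_{X_1}\rho).\tag{6}$$
The inequality "$\le$" follows by conditioning on $X_1$. For "$\ge$", choose a nearly optimal continuation from a countable dense subset of $\mathcal C$, measurably in $X_1$.

Stopping at time 1 gives a point of $\mathcal C_1$ with $Y\equiv1<D$. This is Slater's condition. Lagrange duality in $C(K)$ [11, §8.6] therefore gives
$$\sup_{\mathcal C_1,\ Y\le D}\big(a-\langle r,Y\rangle\big)=\min_{\alpha\in\mathcal M}\sup_{\mathcal C_1}\big(a-\langle r+\alpha,Y\rangle+\langle\alpha,D\rangle\big)=W(r).\tag{7}$$
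Every feasible rule is a multiple, by a factor in $[0,1]$, of a feasible rule with $G_0=1$. Thus $U=W^+$.

The same argument shows inductively that $U_n$ is the maximum (2) over feasible rules with $G_n=0$. Truncation and Lemma 1(a) give the geometric convergence.

Since $Y\ge1$ on $\mathcal C_1$, (7) also gives
$$W(r+r')\le W(r)-|r'|\qquad(r'\in\mathcal M).\tag{8}$$

(ii) Existence follows from the compactness of $\mathcal C$. For a feasible rule put
$$\Delta_n=G_{n-1}U(R_n)-a_n+\langle R_n,Y_n\rangle.$$
Lemma 1(b) gives $\Delta_n\ge0$. The rule is $r$-optimal exactly when $\Delta_0=0$.

With $\rho_n=R_n+\pi(R_n)$, we have
$$a_n-\langle\rho_n,Y_n\rangle=G_n(1-|\rho_n|)+E\big[a_{n+1}-\langle R_{n+1},Y_{n+1}\rangle\mid\mathcal F_n\big].$$
By the definition of $\pi$, this rearranges to
$$\Delta_n=\big[G_{n-1}W(R_n)^+-G_nW(R_n)\big]+\langle\pi(R_n),DG_n-Y_n\rangle+E[\Delta_{n+1}\mid\mathcal F_n].$$
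All three terms on the right are nonnegative. If $\Delta_0=0$, they vanish for every $n$, which gives the stated conditions.

Conversely, the conditions give $\Delta_0=E\Delta_n$ for all $n$. By (8), they also give $|R_n|\le W(0)$ on $\{G_n>0\}$. Hence $E\Delta_n\le C\,EG_{n-1}\to0$.

(iii) An $r$-optimal rule exists, and the first two conditions determine it.

(iv) By (4), $W(0)\ge1$. If $\rho\ne0$, then (8) shows that $W(\Phi_x\rho)$ is strictly decreasing in $\zeta$. In either case $P(W(\Phi_{X_1}\rho)=0)=0$. ∎

## 4. The solution for Brownian motion

Fix $r\in\mathcal M$. Let $A$ be an adapted random measure on $[0,\infty)\times K$ with $EA([0,t]\times K)<\infty$ for all $t$. Define $R_t\in\mathcal M$ by
$$\langle R_t,f\rangle=\int_KL_{0,t}(\theta)f(S_t\theta)\,r(d\theta)+\int_{[0,t]\times K}L_{s,t}(\theta)f(S_{t-s}\theta)\,A(ds,d\theta).$$
This process is right-continuous with left limits. For constant drifts $\theta_1,\dots,\theta_m$, the definition reads
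$$dR^i_t=R^i_t\,\theta_i\cdot dX_t+dA^i_t.$$

**Theorem 2.** There is a measure $A$ such that every $r$-optimal rule satisfies, almost surely:

(i) $U(R_T)=0$;

(ii) $Y_s(\theta)=D(\theta)G_{s-}$ for $A$-almost every $(s,\theta)$;

(iii) $a_t-\langle R_t,Y_t\rangle=G_tU(R_t)$ for all $t$. Consequently, for each $t$, $G_t=0$ a.s. on the event that $U(\kappa R_t)=0$ for some $\kappa\in(0,1)$.

Under (H), the following also hold.

(iv) The unique $r$-optimal rule is $T^*=\inf\{t:U(R_t)=0\}$.

(v) Suppose $K$ consists of constant drifts $\theta_1,\dots,\theta_m$, with budgets $D_i$. Then $U\in C^1(\mathbb R_+^m)$. On $[0,T^*]$, we have $Y_t(\theta_i)=-\partial_iU(R_t)$, and $R$ stays in the closure of
$$O=\{x:-\partial_iU(x)<D_i\text{ for all }i\}.$$
On this interval, $A^i$ increases only when $-\partial_iU(R_t)=D_i$.

Part (v) describes $R$ as a vector of likelihood ratios reflected at the boundary of $O$. We do not claim that $A$ is unique. Section 5 constructs $T^*$ without reference to $A$.

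*Proof.* Put $B_t=\int_{[0,t]\times K}D(\theta)\,A(ds,d\theta)$. For a rule with bounded horizon, not necessarily feasible, define
$$\Lambda(G,A)=E\Big[\int_0^\infty G_t(1-|R_t|)\,dt+\int_{[0,\infty)}G_t\,dB_t\Big].$$
For feasible $G$, integrate the martingales (1) against $r$ and $A$. Since $A$ is adapted, optional projection gives
$$E\Big[\langle R_t,Y_t\rangle+\int_0^tG_s|R_s|\,ds\Big]=\langle r,Y_0\rangle+E\int_{[0,t]\times K}Y_s(\theta)\,A(ds,d\theta).\tag{9}$$

**Step 1: approximate multipliers.** Consider finite sums $A=\sum_j\alpha^j_s\,ds\,\delta_{\theta_j}$, with $\alpha^j$ bounded, nonnegative and progressive. For every bounded-horizon rule, Fubini's theorem gives
$$\Lambda(G,A)=a_0-\langle r,Y_0\rangle+\sum_jE\int\alpha^j_s\big(D(\theta_j)G_s-Y_s(\theta_j)\big)ds.$$
The infimum over these $A$ is at most $U(r)$ if $G$ is feasible. It is $-\infty$ otherwise, because right-continuity makes a violated constraint fail on a set of positive $dt\otimes P$ measure.

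The rules with $G_n=0$ form a convex weak\* compact set. The function $\Lambda$ is affine in each argument and weak\* continuous in $G$. The minimax theorem [5] therefore gives $A^n$ such that
$$\Lambda(G,A^n)\le U(r)+1/n\quad\text{whenever }G_n=0.\tag{10}$$

Put $m_n(t)=EA^n([0,t]\times K)$. Taking $G=1_{[0,t)}$ with $t\le n$ yields
$$(\min D)\,m_n(t)\le U(r)+1+\int_0^t\big(|r|+m_n(s)\big)ds.$$
By Gronwall's lemma, $m_n(t)$ is bounded uniformly in $n\ge t$.

An $L^1$-bounded sequence of nonnegative random variables has forward convex combinations that converge a.s. to a finite limit [3, Lemma A1.1]. Such combinations of the $A^n$ still satisfy (10). Apply this diagonally to a countable dense family of compactly supported test functions. We may then assume that $A^n\to A$ vaguely, almost surely. The limit is adapted, and $EA([0,t]\times K)<\infty$ by Fatou's lemma.

**Step 2: $\Lambda(G,A)\le U(r)$ for every bounded-horizon rule.** Suppose $G_k=0$. The paths of $G$ are lower semicontinuous, and $L$ is continuous. Vague convergence therefore gives
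$$\liminf_n\int G\,dB^n\ge\int G\,dB,\qquad\limsup_n|R^n_{t_n}|\le|R_t|\quad\text{if }t_n\to t.$$

Let $G^n$ be $G$ set to zero from the first time that $|R^n|\ge J$. On the event $\{\sup_{t\le k}|R_t|<J\}$, we have $G^n=G$ for large $n$. Also $G^n|R^n|\le G(|R^n|\wedge J)$.

In (10) for $G^n$, apply Fatou's lemma to the positive terms and the reverse Fatou lemma to the negative term. We obtain
$$E\Big[\int G\,dt+\int G\,dB;\ \sup_{t\le k}|R_t|<J\Big]-E\int G|R|\,dt\le U(r).$$
Now let $J\to\infty$.

**Step 3: proof of (i)–(iii).** Put
$$Z_t=\int_0^t(1-|R_s|)\,ds+B_t+U(R_t).$$
We claim that
$$EZ_\sigma\le U(r)\quad\text{for every bounded stopping time }\sigma.\tag{11}$$

First let $\sigma>0$ take finitely many values. Consider the rule that continues until $\sigma$ and then applies a feasible bounded-horizon rule to the subsequent increments. Choose that rule from a finite list, measurably with respect to $\mathcal F_\sigma$. Identity (9), restarted at $\sigma$, and feasibility after $\sigma$ give
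$$\Lambda(G,A)\ge E\Big[\int_0^\sigma(1-|R_s|)\,ds+B_{\sigma-}+a_\sigma-\langle R_{\sigma-},Y_\sigma\rangle\Big].$$
Take the best rule on the list, and let the lists increase to a dense subset of $\mathcal C$. Step 2 gives $EZ_{\sigma-}\le U(r)$. A general bounded $\sigma$ can be approximated strictly from above by such times. Right-continuity and dominated convergence then give (11).

Now let $G$ be $r$-optimal. Conditioning on the randomization $\beta$ and using (11) gives
$$U(r)\ge EZ_{T\wedge t}=E\Big[\int_0^tG_s(1-|R_s|)ds+\int_{[0,t]}G_{s-}dB_s+G_tU(R_t)+U(R_T)1_{\{T\le t\}}\Big].$$
On the other hand, (9) gives
$$U(r)=E\Big[\int_0^tG_s(1-|R_s|)ds+\int_{[0,t]\times K}Y\,dA+a_t-\langle R_t,Y_t\rangle\Big].$$
Subtracting, we find
$$E\big[U(R_T);T\le t\big]+E\int_{[0,t]\times K}(DG_{s-}-Y_s)\,dA+E\big[G_tU(R_t)-a_t+\langle R_t,Y_t\rangle\big]\le0.$$
Each integrand is nonnegative by Lemma 1(b), so each vanishes. This proves (i), (ii) and, by right-continuity, the identity in (iii).

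If $U(\kappa R_t)=0$ with $\kappa<1$, then $U(R_t)=0$, so $a_t=\langle R_t,Y_t\rangle$. Hence $0=U(\kappa R_t)\ge(1-\kappa)a_t$, which forces $G_t=0$.

**Step 4: there are no ties under (H).** We claim that, for any $\rho\in\mathcal M$,
$$U(\rho)=0,\quad(a,Y)\in\mathcal C,\quad a=\langle\rho,Y\rangle\quad\Longrightarrow\quad a=0.\tag{12}$$
The idea is that observing for a time $\varepsilon$ costs $O(\varepsilon)$, but breaks a tie with a gain of order $\sqrt\varepsilon$.

Suppose $a>0$, and take a feasible rule with $(a_0,Y_0)=(a,Y)$. Put $(\hat a,\hat Y)=E(a_\varepsilon,Y_\varepsilon)$, which lies in $\mathcal C$. Then $\hat a=a+O(\varepsilon)$. By (1), uniformly in $\theta$,
$$Y(\theta)-\hat Y(S_\varepsilon\theta)=O(\varepsilon)+E\big[(L_{0,\varepsilon}(\theta)-1)(Y_\varepsilon-Y_0)(S_\varepsilon\theta)\big]=o(\sqrt\varepsilon).$$
The last step uses the Cauchy–Schwarz inequality and the continuity and boundedness of $t\mapsto Y_t$.

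Define
$$\omega(\varepsilon)=\varepsilon+\sup_{u\le\varepsilon}\|D\circ S_u-D\|_\infty,\qquad q=1-\omega(\varepsilon)/\min D.$$
Then $q\to1$ as $\varepsilon\to0$. Consider the following rule. Continue until time $\varepsilon$. If $e\cdot X_\varepsilon<0$, then with probability $q$ start a feasible rule with characteristics $(\hat a,\hat Y)$. In all other cases stop.

This rule is feasible, because its delay at time $\varepsilon-u$ is at most $u+qD(S_u\theta)\le D(\theta)$. By (H), there is $c>0$ such that $\{e\cdot X_\varepsilon<0\}$ has probability at most $\frac12-c\sqrt\varepsilon$ under every alternative. The rule's payoff at $\rho$ is therefore at least
$$\varepsilon(1-|\rho|)+q\Big[\frac{\hat a}2-\Big(\frac12-c\sqrt\varepsilon\Big)\big(a+o(\sqrt\varepsilon)\big)\Big]=ca\sqrt\varepsilon+o(\sqrt\varepsilon).$$
This is positive for small $\varepsilon$, contradicting $U(\rho)=0$. So (12) holds.

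**Step 5: proof of (iv) and (v).** Take any $r$-optimal rule; one exists by Lemma 1. By (i), $G=1$ before $T^*$, and $T^*<\infty$. Right-continuity gives $U(R_{T^*})=0$. By (iii) and (12), $a_{T^*}=0$. Hence $G=1_{[0,T^*)}$, which proves (iv).

Since (iv) holds for every $r$, the maximizer in (2) is always unique. By compactness it is continuous in $r$. In the setting of (v), $U$ is therefore $C^1$, and $-\nabla U$ is the $Y$-component of the maximizer. Now (iii) gives $Y_t(\theta_i)=-\partial_iU(R_t)$, and (ii) gives the statement about $A^i$.

Under drift $\theta_i$, the process $Y_t(\theta_i)+t$, stopped at $T^*$, is a continuous martingale. Such a process is constant on any interval where its quadratic variation is constant. So $Y_t(\theta_i)$ cannot equal $D_i$ throughout an interval in $[0,T^*)$. The times at which $R_t\in O$ thus form a finite intersection of open dense sets. Right-continuity gives $R_t\in\overline O$ for $t<T^*$. At $T^*$ we have $\nabla U(R_{T^*})=0$, so $R_{T^*}\in O$. ∎

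## 5. Computing the Brownian rule

Apply Theorem 1 with $r=0$ to the blocks of Brownian increments of length $\delta$, with budget $(D-\omega(\delta))/\delta$. Let $G^\delta$ be an optimal rule. Regard it as a continuous-time rule that is constant between grid points, with alarm time $T^\delta$.

**Proposition 1.** The rule $G^\delta$ is feasible, and $ET^\delta\to\Gamma(D)$ as $\delta\to0$. Under (H), $T^\delta$ is the entrance time of Theorem 1(iii), and $E|T^\delta-T^*|\to0$.

If all drifts in $K$ are constant, then $\Gamma(D)$ is also the supremum over feasible nonrandomized stopping times, even without (H).

*Proof.* If the next grid point is $u$ time units away, the conditional delay is at most $u+D(S_u\theta)-\omega(\delta)\le D(\theta)$. So $G^\delta$ is feasible. Conversely, rounding an alarm time up to the grid adds at most $\delta$ to its delay. Hence
$$\Gamma(D-\omega(\delta)-\delta)\le ET^\delta\le\Gamma(D),$$
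and Lemma 1(c) gives the convergence.

Under (H), Theorem 1(iv) applies with $\zeta=e\cdot X_\delta$ and $\zeta'=(X_u-u\zeta e/\delta)_{u\le\delta}$. Every weak\* limit point of $G^\delta$ is optimal, so it equals $G^*=1_{[0,T^*)}$. Therefore
$$E|T^\delta-T^*|=ET^\delta+ET^*-2E\int G^\delta_tG^*_t\,dt\to0.$$

For constant drifts, the operator (4) involves only the total increment of a block. So $G^\delta$ can be chosen to depend only on these increments. The Brownian bridges within the blocks are independent of the increments and have the same law under every constant drift. Using the $n$th bridge for the randomization at the $n$th grid point gives a feasible stopping time with the same mean. ∎

For two sensors, the state can be reduced to two dimensions when the correlation is not positive.

**Proposition 2.** In the two-sensor problem with $\Sigma_{12}\le0$ and constant $D$, the optimal rule is the rule of Theorem 2(v) for $K_0=\{\theta_1,\theta_2\}$.

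*Proof.* Here $\theta_1\cdot\theta_2\ge0$. Since $K_0\subset K$, it suffices to show that the optimal rule for $K_0$ is feasible for $K$. By Proposition 1 and Lemma 1(a), it suffices to check the grid-time constraints for the sampled rules.

In the sampled problem for $K_0$, the map $F\mapsto(\mathcal WF)^+$ preserves the class of nonincreasing supermodular functions on $\mathbb R_+^2$:

- Coordinatewise scaling, expectation and adding a linear function preserve supermodularity.
- After reversing the order of one coordinate, supermodularity becomes submodularity, and $\{(r,\rho):\rho\ge r\}$ remains a sublattice. Partial minimization of a submodular function over a sublattice preserves submodularity [18].
- The positive part of a nonincreasing supermodular function is supermodular.

So the sampled value function $U$ is supermodular and convex. Hence $v_i=-\partial_i^+U$ is nonincreasing in both coordinates. By uniqueness in Theorem 1, $v_i(r)$ is the mean entrance time from $r$ under drift $\theta_i$. On $\{U>0\}$ it satisfies
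$$v_i(r)=1+E^{\theta_i}v_i\big(\Phi_{X_1}(r+\pi(r))\big).$$

Take $\theta\in K$ in which sensor $i$ changes first. Any drift in the other sensor can only increase both block likelihood ratios. So $v_i(R_n)+n$, run from the change until the alarm, is a supermartingale under $\theta$. The delay against $\theta$ is therefore at most $v_i$, which is within the budget. ∎

## 6. The classical rules are never optimal

Let $y^j$ be the process $\lambda_j\cdot X_t-\kappa_jt$ reflected at zero. Let $T$ be the first time that $y^j\ge h_j$ for some $j$, where $\kappa_j,h_j>0$ are arbitrary. We consider two cases:

- the *two-sided CUSUM*: $d=1$, $\lambda_1=1$, $\lambda_2=-1$;
- the *$N$-CUSUM*: $d=N\ge2$, $\lambda_j=e_j$.

**Theorem 3.** Suppose $|\theta(u)|\ge b>0$ for all $\theta\in K$ and $u\ge0$. In both cases, $ET<\Gamma(D)$ for every budget $D$ for which $T$ is feasible.

*Proof.* Suppose that $T$ is optimal, and apply Theorem 2 with $r=0$.

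*The vector $y$ never returns to the origin.* In the two-sided case, $y_t=0$ implies $|X_t-X_s|\le\max(\kappa_1,\kappa_2)(t-s)$ for all $s\le t$. Almost surely Brownian motion has no such one-sided Lipschitz point $t>0$, by the Paley–Wiener–Zygmund theorem.

In the second case, the theorems of Girsanov and Lévy show that $(y^1,y^2)$ is locally equivalent in law to the pair of absolute values of two independent Brownian motions. Planar Brownian motion does not return to the origin.

*The delay constraints are strict after time zero.* Let $V(y,\theta)$ be the mean alarm time under $\theta$ when the charts start at $y$. It is nonincreasing in $y$, and $Y_t(\theta)=V(y_t,\theta)1_{\{t<T\}}$ for each fixed $t$.

For $0<\varepsilon<h_j$ we have $V(\varepsilon e_j,\theta)<V(0,\theta)$. Indeed, with positive probability the input of chart $j$ rises past $h_j$ without falling below $-\varepsilon/2$, while the other charts stay below their thresholds. On this event the head start makes the alarm strictly earlier.

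For $s\in(0,T]$, some coordinate satisfies $y^j_s>\varepsilon$ for some $\varepsilon>0$. Approximating $s$ from below by rationals and using the continuity of $Y$ gives, for every $\theta$,
$$Y_s(\theta)\le V(\varepsilon e_j,\theta)<V(0,\theta)\le D(\theta).$$
By Theorem 2(ii), $A((0,T]\times K)=0$.

*Contradiction.* It follows, by integration by parts in the exponent of $L$, that
$$|R_T|\le|R_0|\sup_\theta L_{0,T}(\theta)\le|R_0|\exp\Big(C\sup_{t\le T}|X_t|-b^2T/2\Big).$$
Here $R_0$ is deterministic and finite.

For each $n$, the following has positive probability. First, $|X|\le\min_jh_j/4$ on $[0,n]$. Then $\lambda_1\cdot X$ increases by more than $h_1+\kappa_1$ on $[n,n+1]$, while $|X|$ stays below a constant independent of $n$.

On this event $n<T\le n+1$, so $|R_T|\le C'e^{-b^2n/2}$. For large $n$, (3) gives $U(R_T)>0$. This contradicts Theorem 2(i). ∎

Take $D$ to be the delay function $V(0,\cdot)$ of $T$ itself. Lemma 1(c) gives $\Gamma(D-\varepsilon)>ET$ for some $\varepsilon>0$. So **a single rule has a longer mean time to false alarm than $T$ and a strictly smaller Lorden delay against every alternative.** This rule can be taken nonrandomized under (H), or when the drifts are constant, by Theorem 2 and Proposition 1.

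## 7. The optimal delay up to $o(1)$

**Theorem 4.** Let $K$ consist of distinct nonzero constant drifts $\theta_1,\dots,\theta_m$, and put $I_i=|\theta_i|^2/2$. As $\min_iD_i\to\infty$,
$$\Gamma(D)\sim\Big(\sum_iI_ie^{-I_iD_i-1}\Big)^{-1}.$$
The minimum of the $m$ CUSUM rules with delays $D_i$ attains this asymptotically.

In particular, let $I_*=\min_iI_i$ be attained by $k$ indices. Then Lorden's minimax delay is
$$\frac{\log\gamma+\log(kI_*)-1}{I_*}+o(1)\qquad(\gamma\to\infty).\tag{13}$$

*Proof.* Put $A^i_t=-\min_{s\le t}\log L_{0,s}(\theta_i)$, $y^i_t=\log L_{0,t}(\theta_i)+A^i_t$ and $\rho^i=e^{y^i}$. Then $d\rho^i=\rho^i\theta_i\cdot dX+dA^i$.

*Lower bound on $\Gamma$.* This argument is from [20, Proposition 3.2]. Let $T_i$ be the time at which $y^i$ reaches $h_i$, where $h_i+e^{-h_i}-1=I_iD_i$. The standard CUSUM formulas give delay $D_i$ and
$$\gamma_i:=ET_i=(e^{h_i}-h_i-1)/I_i\sim e^{I_iD_i+1}/I_i.$$
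The rule $T=\min_iT_i$ is feasible. The strong Markov property gives $\gamma_i\le ET+\gamma_iP(T<T_i)$, that is, $P(T=T_i)\le ET/\gamma_i$. Summing gives $ET\ge(\sum_i1/\gamma_i)^{-1}$.

*Upper bound on $\Gamma$.* By truncation, it suffices to consider bounded feasible rules with $\gamma=ET\to\infty$. Identity (9), applied to $\rho^i$, gives
$$E\int_0^T\rho^i_t\,dt\le D_i(1+EA^i_T)=D_iE\rho^i_T.$$
As in [14], Itô's formula gives
$$I_iE\int_0^T\rho^i_t\,dt=E[\rho^i_T\log\rho^i_T-\rho^i_T+1],\qquad I_i\gamma=E[\rho^i_T-\log\rho^i_T-1]\le E\rho^i_T.$$
Define probability measures by $dQ_i=\rho^i_T\,dP/E\rho^i_T$. The last two displays imply
$$\mathrm{KL}(Q_i\,\|\,P)\le-\log x_i,\qquad x_i:=\gamma I_ie^{-I_iD_i-1}.\tag{14}$$

We next show that the $Q_i$ are almost mutually singular. Fix $i\ne j$. Choose $p\in(1/2,1)$ such that
$$-p(1-p)(I_i+I_j)+p^2\theta_i\cdot\theta_j<0.\tag{15}$$
This is possible because the left side equals $-|\theta_i-\theta_j|^2/8$ at $p=1/2$.

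Let $f(y)=e^{py}-py$. Then $f'(0)=0$ and $f(y)\ge e^{py}/2$. The generator $\mathcal L$ of $(y^i,y^j)$ satisfies
$$\mathcal Lf(y^i)=I_i\big(p-p(1-p)e^{py^i}\big).$$
In $\mathcal L[f(y^i)f(y^j)]$, the coefficient of $e^{p(y^i+y^j)}$ is the left side of (15). The other terms are of smaller order when both coordinates are large. Hence, on the whole quadrant,
$$\mathcal L[f(y^i)f(y^j)]\le C(e^{py^i}+e^{py^j}).$$

For a large constant $J$, the function $F=f(y^i)f(y^j)+Jf(y^i)+Jf(y^j)$ thus has $\mathcal LF$ bounded above. The reflection terms in Itô's formula vanish because $f'(0)=0$. Therefore $E(\rho^i_T\rho^j_T)^p\le C(1+\gamma)$, and Jensen's inequality gives
$$E[\rho^i_T\wedge\rho^j_T]\le C(1+\gamma)^{1/(2p)}=o(\gamma).$$

The events $\Omega_i=\{\rho^i_T>\rho^j_T\text{ for all }j\ne i\}$ are disjoint. Since $E\rho^i_T\ge I_i\gamma$, we have $Q_i(\Omega_i)\ge1-\varepsilon$, where $\varepsilon\to0$ as $\gamma\to\infty$.

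Let $H$ be the binary entropy. Data processing in (14) gives, for $\varepsilon\le1/2$,
$$-\log x_i\ge-(1-\varepsilon)\log P(\Omega_i)-H(\varepsilon).$$
Consequently
$$\sum_ix_i\le e^{H(\varepsilon)}\sum_iP(\Omega_i)^{1-\varepsilon}\le e^{H(\varepsilon)}m^\varepsilon\to1.$$
This proves the upper bound. Inverting $\Gamma$ for constant $D$ gives (13). ∎

For drifts $\pm\mu$, Theorems 3 and 4 together show that the excess delay of the two-sided CUSUM is positive for every $\gamma$ and tends to zero.

**Corollary.** In the $N$-sensor problem, suppose that $\Sigma^{-1}$ has nonnegative entries. Then the minimax delay is (13), with $I_i=\mu_i^2(\Sigma^{-1})_{ii}/2$. It is attained up to $o(1)$ by the minimum of the CUSUMs for $\theta_1,\dots,\theta_N$.

*Proof.* The set $K$ contains the constant drifts $\theta_i$, which gives the lower bound on the delay. The hypothesis says that $\theta_i\cdot\theta_j\ge0$ for all $i,j$. If sensor $i$ changes first, further changes can only increase the drift of $y^i$. So $\min_iT_i$ is feasible for all of $K$. ∎

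For independent sensors, the corollary removes the gap $(2/\mu^2)\log k$ left in [9, 20].

**A correction to [20].** Take $N=2$, $\mu_1=\mu_2=\mu$ and $\Sigma_{12}<0$. By the corollary, the minimax delay is asymptotic to
$$2(1-\Sigma_{12}^2)\mu^{-2}\log\gamma.$$
Proposition 3.6 of [20], on which its optimality theorems rest, asserts a lower bound asymptotic to $2\mu^{-2}\log\gamma$ for every correlation. It is therefore false in this case. Its proof takes a function of the stopping time out of a conditional expectation given the past and the first sensor's path, although the stopping time may depend on all sensors. That step is harmless for independent sensors.
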